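\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cpct}{Cap}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Kernels of trace operators via a maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Radon measure on $\R^n$ with support $\Gamma$. Hinz, Chandler-Wilde and Hewett have shown, under local upper density conditions on $\mu$, that a quasi continuous function in $H^\alpha_p(\R^n)$ vanishes $\mu$-almost everywhere exactly when it vanishes quasi everywhere on $\Gamma$. This identifies the kernel of the trace operator associated with $\mu$. We give a short proof of their theorem under the same hypotheses. In place of thin sets, fine continuity and isoperimetric inequalities for capacities, it uses H\"older's inequality, dominated convergence and the Hardy--Littlewood maximal theorem. A small modification proves their logarithmic variant.

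\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

There are two natural ways of restricting an element $u$ of the Bessel potential space $H^\alpha_p(\R^n)$, $1<p<\infty$, $\alpha>0$, to a closed set $\Gamma\subset\R^n$. Both start from a quasi continuous representative $\widetilde u$. The first regards $\widetilde u|_\Gamma$ as defined up to sets of zero $(\alpha,p)$-capacity. The kernel of this trace operator is known from Netrusov's theorem \cite[Corollary 10.1.2]{AH96}: for $\alpha<1+(n-\dim_H\Gamma)/p$ it is the closure of $C_c^\infty(\R^n\setminus\Gamma)$. The second applies when $\Gamma$ is the support of a Radon measure $\mu$ that charges no set of zero capacity, and regards $\widetilde u|_\Gamma$ as defined up to $\mu$-null sets. The two operators have the same kernel precisely when
\begin{equation}\label{E:equiv}
\widetilde u=0\ \ \mu\text{-a.e.\ on }\Gamma
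\quad\Longleftrightarrow\quad
\widetilde u=0\ \ (\alpha,p)\text{-q.e.\ on }\Gamma,
\qquad u\in H^\alpha_p(\R^n).
\end{equation}
This equivalence can fail, see \cite[Section 2]{HCH}. Its validity decides whether certain Galerkin methods for scattering by fractal obstacles converge \cite{CCHRS}.

For Ahlfors regular sets, the kernel of the second operator was described by Brewster, D.~Mitrea, I.~Mitrea and M.~Mitrea \cite{BMMM14} for Sobolev spaces of integer order, and by Caetano, Hewett and Moiola \cite[Proposition 6.7]{CHM21} for spaces of fractional order. These results rest on the trace and extension theory of Jonsson and Wallin \cite{JW84}. Hinz, Chandler-Wilde and Hewett \cite[Theorem 2.1]{HCH} then proved \eqref{E:equiv} for a much larger class of measures, which may be non-doubling and whose dimension may jump from point to point.

Theirs is the only proof we know of in this generality. It starts from the theorem that a quasi continuous function is finely continuous quasi everywhere, and shows that a set which is thin at $x$ cannot carry all the mass of $\mu$ near $x$. This requires an isoperimetric inequality of Maz'ya, whose constants have to be followed through an argument with Wolff potentials and equilibrium measures. The cases $\alpha p<n$ and $\alpha p=n$ are handled separately; see \cite[Sections 6 and 7]{HCH}.

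Our purpose is to give a direct proof. We write $\widetilde u=G*f$, where $G$ is the Bessel kernel and $f\in L^p(\R^n)$, and cut $f$ into its parts inside and outside $B(x,2r)$. The potential of the outer part is uniformly close to $\widetilde u(x)$ on $B(x,r)$, by dominated convergence. The $\mu$-integral over $B(x,r)$ of the potential of the inner part is estimated by one application of H\"older's inequality. Since the dimension of $\mu$ is strictly above $n-\alpha p$, this can be done with an exponent $q<p$. The maximal function $g=(M|f|^q)^{1/q}$ then belongs to $L^p(\R^n)$, and the single condition $G*g(x)<\infty$ makes both errors tend to zero. That condition holds quasi everywhere. Apart from the identification of $\widetilde u$, all we need to know about capacity is that its null sets are the sets on which a potential can be infinite, and no distinction between $\alpha p<n$ and $\alpha p=n$ arises.

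The idea of proving \eqref{E:equiv} by averaging $\widetilde u$ against $\mu$ is taken from \cite{HCH}, and the tools we combine with it are classical. Splitting a potential into an inner and an outer part, and passing to the potential of a maximal function, are familiar from the theory of Lebesgue points with respect to Lebesgue measure \cite[Section 6.2]{AH96}. Our use of H\"older's inequality follows the usual proof of non-endpoint estimates for Riesz potentials, cf.\ \cite[Lemma 7.12]{GT}, and $(M|f|^q)^{1/q}$ is the majorant of Coifman and Rochberg \cite{CR80}. Lebesgue points with respect to singular measures have also been studied before when $\alpha=1$. Haj\l asz and Liu \cite[Theorem 1.6]{HL13} obtain them quasi everywhere for the dilates of a fixed measure of $(n-1)$-dimensional growth, and Tyulenev and Vodop'yanov \cite{TV20} use them, for sequences of Frostman measures, to describe traces on thick sets.

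Section \ref{S:results} contains the definitions, the textbook facts that we use, and the statements of the theorem and its logarithmic variant. The theorem is proved in Sections \ref{S:local} and \ref{S:proof}, and the variant in Section \ref{S:log}.

Throughout, $B(x,r)$ is an open ball, $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, $p'=p/(p-1)$, and $\mathcal L^n$ is Lebesgue measure.

\section{Notation and the equivalence theorems}\label{S:results}

Let $n\geq1$, $1<p<\infty$ and $0<\alpha\leq n/p$, so that $\alpha<n$. The space $H^\alpha_p(\R^n)$ consists of the $u\in L^p(\R^n)$ for which the norm $\|(1-\Delta)^{\alpha/2}u\|_p$ is finite. For compact $K$, the capacity $\cpct_{\alpha,p}(K)$ is the infimum of the $p$-th power of this norm over all test functions that are at least $1$ on $K$. It is extended to open sets from inside and then to all sets from outside. Quasi everywhere (q.e.) means outside a set of zero capacity. A function is quasi continuous if it becomes continuous on removing suitable open sets of arbitrarily small capacity.

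Let $G$ be the convolution kernel of $(1-\Delta)^{-\alpha/2}$. We use the following standard facts.
\begin{enumerate}
\item[(A)] The kernel $G$ is positive, integrable, radially decreasing and continuous away from the origin, and $G(z)$ is comparable to $|z|^{\alpha-n}$ for $0<|z|\leq1$ \cite[Section 1.2]{AH96}. In particular, outside any ball centred at the origin $G$ is bounded and integrable, and hence in $L^{p'}$.
\item[(B)] Each $u\in H^\alpha_p(\R^n)$ equals $G*f$ for some $f\in L^p(\R^n)$. The integral $G*f(x)$, defined wherever $G*|f|(x)<\infty$, is a quasi continuous representative of $u$, and any other agrees with it q.e.\ \cite[Proposition 6.1.2 and Theorem 6.1.4]{AH96}.
\item[(C)] A set $E$ has $\cpct_{\alpha,p}(E)=0$ if and only if $G*g=\infty$ on $E$ for some nonnegative $g\in L^p(\R^n)$ \cite[Section 2.3, in particular Proposition 2.3.7]{AH96}.
\item[(D)] Let $Mh(z)$ be the supremum of the Lebesgue means of $|h|$ over all balls containing $z$. Then $M$ is bounded on $L^a(\R^n)$ for every $a>1$ \cite[Chapter I, Theorem 1]{Stein70}.
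\end{enumerate}

Given a Radon measure $\mu$ with support $\Gamma$ and a function $d:\Gamma\to[0,\infty)$, we write
\[
\underline d(x,r):=\inf_{y\in B(x,r)\cap\Gamma}d(y),\qquad
\bar D^{d(x)}\mu(x):=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^{d(x)}},\qquad x\in\Gamma.
\]
Part (iii) of the next statement is \cite[Theorem 2.1]{HCH}.

\begin{theorem}\label{T:main}
Let $1<p<\infty$ and $0<\alpha\leq n/p$, and let $\mu$ be a non-zero Radon measure on $\R^n$ with support $\Gamma$. Let $d:\Gamma\to[0,\infty)$ be a Borel function satisfying
\begin{gather}
\limsup_{r\to0}\big(d(x)-\underline d(x,r)\big)(-\log r)<\infty,\qquad x\in\Gamma,\label{E:L}\\
\limsup_{r\to0}\ \sup_{y\in B(x,r)\cap\Gamma,\ 0<\varrho\leq r}\frac{\mu(B(y,\varrho))}{\varrho^{\underline d(x,r)}}<\infty,\qquad x\in\Gamma,\label{E:upper}\\
s:=\inf_{x\in\Gamma}d(x)>n-\alpha p.\label{E:s}
\end{gather}
\begin{enumerate}
\item[(i)] Every set of zero $(\alpha,p)$-capacity is $\mu$-null.
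\item[(ii)] For every $u\in H^\alpha_p(\R^n)$ and q.e.\ $x\in\Gamma$,
\begin{equation}\label{E:Lebesgue}
\lim_{r\to0}\frac1{r^{d(x)}}\int_{B(x,r)}|\widetilde u(y)-\widetilde u(x)|\,d\mu(y)=0.
\end{equation}
\item[(iii)] If, in addition, $\bar D^{d(x)}\mu(x)>0$ for q.e.\ $x\in\Gamma$, then \eqref{E:equiv} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] The averages in \cite{HCH} are taken over balls from which a thin set has been removed. Part (ii) shows that no removal is needed.
\item[(ii)] The consequences of \eqref{E:equiv} for kernels of trace operators, for domains and for Galerkin schemes are drawn in \cite[Sections 3--5]{HCH}. They do not depend on how \eqref{E:equiv} is proved.
\end{enumerate}
\end{remark}

For $\alpha p=n$, powers of $r$ may be replaced by powers of $\lambda(r):=-\log r$. The following variant is also from \cite[Section 2]{HCH}; in it, $\underline\kappa(x,r)$ is defined like $\underline d(x,r)$.

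\begin{theorem}\label{T:log}
Let $1<p<\infty$ and $\alpha=n/p$, and let $\mu$ be a non-zero Radon measure on $\R^n$ with support $\Gamma$. Let $\kappa:\Gamma\to[0,\infty)$ be a Borel function with $\inf_\Gamma\kappa>p-1$ such that, at every $x\in\Gamma$,
\begin{gather}
\limsup_{r\to0}\big(\kappa(x)-\underline\kappa(x,r)\big)\log\lambda(r)<\infty,\label{E:Llog}\\
\limsup_{r\to0}\ \sup_{y\in B(x,r)\cap\Gamma,\ 0<\varrho\leq r}\lambda(\varrho)^{\underline\kappa(x,r)}\mu(B(y,\varrho))<\infty.\label{E:upperlog}
\end{gather}
If $\limsup_{r\to0}\lambda(r)^{\kappa(x)}\mu(B(x,r))>0$ for q.e.\ $x\in\Gamma$, then \eqref{E:equiv} holds.
\end{theorem}

\section{Local estimates for potentials}\label{S:local}

Assume \eqref{E:L}--\eqref{E:s}. As the inequality in \eqref{E:s} is strict, we can fix $q$ and $t$ with
\[
1<q<p,\qquad 0<n-\alpha q<t<s.
\]
For a given point $x\in\Gamma$, a radius $r>0$ and $f\in L^p(\R^n)$ we put
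\[
\mu_r:=r^{-d(x)}\mu|_{B(x,r)},\qquad f_r:=f\,\mathbf 1_{B(x,2r)}.
\]
Constants $C$, and the meaning of ``small $r$'', may depend on $x$ and on the data fixed so far, but not on $r$, $\varrho$, $y$, $z$ or $f$. The first lemma deals with the inner part $f_r$.

\begin{lemma}\label{L:inner}
Let $x\in\Gamma$. For all small $r$ and all $f\in L^p(\R^n)$,
\[
\mu_r(\R^n)\leq C\qquad\text{and}\qquad \int G*|f_r|\,d\mu_r\leq C\,r^{\alpha-n/q}\|f_r\|_q.
\]
\end{lemma}

\begin{proof}
Condition \eqref{E:L} says that $r^{\underline d(x,r)}\leq Cr^{d(x)}$ for small $r$. Since $\underline d(x,r)\geq s$, condition \eqref{E:upper} therefore gives
\[
\mu(B(y,\varrho))\leq Cr^{\underline d(x,r)}(\varrho/r)^{\underline d(x,r)}\leq Cr^{d(x)}(\varrho/r)^s,\qquad y\in B(x,r)\cap\Gamma,\quad 0<\varrho\leq r.
\]
The choice $y=x$, $\varrho=r$ shows that $\mu_r(\R^n)\leq C$. Any ball $B(z,\varrho)$ of positive $\mu_r$-measure contains a point $y\in B(x,r)\cap\Gamma$, and so lies in $B(y,2\varrho)$. Using this for $\varrho\leq r/2$, and the bound on the total mass otherwise, we get
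\[
\mu_r(B(z,\varrho))\leq C\min\{1,\varrho/r\}^s,\qquad z\in\R^n,\quad\varrho>0.
\]
Because $0<t<s$, it follows that
\begin{equation}\label{E:moment}
\int|y-z|^{-t}\,d\mu_r(y)=t\int_0^\infty\mu_r(B(z,\varrho))\,\varrho^{-t-1}\,d\varrho\leq Cr^{-t},\qquad z\in\R^n.
\end{equation}

Set $\delta:=\alpha-(n-t)/q>0$. For $y\in B(x,r)$ and $z\in B(x,2r)$ we have $|y-z|<3r\leq1$, so that by (A)
\[
G(y-z)\leq C|y-z|^{\alpha-n}=C|y-z|^{-t/q}\,|y-z|^{\delta-n/q'}.
\]
H\"older's inequality on $B(x,r)\times B(x,2r)$ and \eqref{E:moment} now yield
\begin{align*}
\int G*|f_r|\,d\mu_r
&\leq C\Big(\iint\frac{|f_r(z)|^q}{|y-z|^{t}}\,d\mu_r(y)\,dz\Big)^{1/q}
\Big(\mu_r(\R^n)\int_{B(0,3r)}|w|^{\delta q'-n}\,dw\Big)^{1/q'}\\
&\leq Cr^{-t/q}\|f_r\|_q\,r^\delta=Cr^{\alpha-n/q}\|f_r\|_q.\qedhere
\end{align*}
\end{proof}

The second lemma deals with the outer part $f-f_r$. It does not involve $\mu$.

\begin{lemma}\label{L:outer}
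If $f\in L^p(\R^n)$ and $G*|f|(x)<\infty$, then
\[
\omega(r):=\sup_{y\in B(x,r)}\big|G*(f-f_r)(y)-G*f(x)\big|\longrightarrow0\qquad\text{as }r\to0.
\]
\end{lemma}

\begin{proof}
Let $r_k\to0$ and $y_k\in B(x,r_k)$. The functions $z\mapsto G(y_k-z)(f-f_{r_k})(z)$ converge to $G(x-z)f(z)$ at every $z\neq x$. Their absolute values are at most $G((x-z)/2)|f(z)|$, since $|y_k-z|\geq|x-z|/2$ when $z\notin B(x,2r_k)$. This majorant is integrable by (A): on $B(x,1)$ it is at most $CG(x-z)|f(z)|$, and outside $B(x,1)$ it is the product of a function in $L^{p'}$ and one in $L^p$. By dominated convergence, $G*(f-f_{r_k})(y_k)\to G*f(x)$.
\end{proof}

\section{Maximal functions and averages}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Let $0\leq g\in L^p(\R^n)$, let $x\in\Gamma$ and let $r$ be small. On $B(x,r)$ the potential $G*g_r$ is finite $\mu$-a.e.\ by Lemma \ref{L:inner}, while $G*(g-g_r)$ is finite everywhere because $G\in L^{p'}(\R^n\setminus B(0,r))$. Countably many such balls cover $\Gamma$. Hence $G*g<\infty$ $\mu$-a.e., and (i) follows from (C).

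(ii) By (B) and (i) we may take $\widetilde u=G*f$ with $f\in L^p(\R^n)$. Define
\[
g:=|f|+\big(M(|f|^q)\big)^{1/q}.
\]
Since $p/q>1$, (D) shows that $g\in L^p(\R^n)$, so $G*g<\infty$ q.e.\ by (C). Let $x\in\Gamma$ be any point with $G*g(x)<\infty$. For small $r$ and all $z\in B(x,2r)$ we have $r^{-n/q}\|f_r\|_q\leq Cg(z)$ by the definition of $M$, and $r^{\alpha-n}\leq CG(x-z)$ by (A). Multiplying these inequalities and integrating over $B(x,2r)$ gives
\begin{equation}\label{E:key}
r^{\alpha-n/q}\|f_r\|_q\leq C\int_{B(x,2r)}G(x-z)g(z)\,dz\longrightarrow0\qquad\text{as }r\to0,
\end{equation}
because the integrand is integrable over $\R^n$. Now $\widetilde u=G*f_r+G*(f-f_r)$ wherever $G*|f|$ is finite, hence $\mu$-a.e. Lemmas \ref{L:inner} and \ref{L:outer} and \eqref{E:key} therefore imply
\begin{equation}\label{E:split}
\int|\widetilde u-\widetilde u(x)|\,d\mu_r\leq\int G*|f_r|\,d\mu_r+\mu_r(\R^n)\,\omega(r)\longrightarrow0,
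\end{equation}
which is \eqref{E:Lebesgue}.

(iii) If $\widetilde u=0$ q.e.\ on $\Gamma$, then $\widetilde u=0$ $\mu$-a.e.\ by (i). If $\widetilde u=0$ $\mu$-a.e., then \eqref{E:Lebesgue} reads
\[
|\widetilde u(x)|\,\bar D^{d(x)}\mu(x)=0\qquad\text{for q.e.\ }x\in\Gamma.
\]
The second factor is positive q.e.\ on $\Gamma$, so $\widetilde u=0$ q.e.\ on $\Gamma$.
\end{proof}

\section{The logarithmic case}\label{S:log}

In Theorem \ref{T:log} there is no room to lower the exponent $p$. We replace \eqref{E:key} by the next lemma, whose proof is the usual covering argument for densities of integrable functions, cf.\ \cite[Section 2.4.3]{EG92}. It uses two more standard facts: capacity is countably subadditive \cite[Section 2.3]{AH96}, and for $\alpha p=n$ one has $\cpct_{\alpha,p}(B(x,r))\leq C\lambda(r)^{1-p}$ for $0<r\leq\frac12$, with $C=C(n,p)$ \cite[Section 5.1]{AH96}.

\begin{lemma}\label{L:cover}
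If $\alpha p=n$ and $f\in L^p(\R^n)$, then $\lambda(r)^{p-1}\int_{B(x,r)}|f|^p\,dz\to0$ as $r\to0$, for q.e.\ $x\in\R^n$.
\end{lemma}

\begin{proof}
It suffices to show that, for each $\varepsilon>0$, the set $E$ on which the upper limit exceeds $\varepsilon$ has zero capacity. Let $0<\eta<1/25$. The $5r$-covering lemma provides countably many disjoint balls $B_i=B(x_i,r_i)$ with $r_i<\eta$ and $\varepsilon\lambda(r_i)^{1-p}<\int_{B_i}|f|^p\,dz$, such that the balls $B(x_i,5r_i)$ cover $E$. Put $U:=\bigcup_iB_i$. As $\lambda(5r_i)\geq\lambda(r_i)/2$, we have, with $C=C(n,p)$,
\[
\cpct_{\alpha,p}(E)\leq C\sum_i\lambda(r_i)^{1-p}\leq\frac C\varepsilon\int_U|f|^p\,dz,
\qquad
\mathcal L^n(U)\leq C\sum_ir_i^n\leq\frac C\varepsilon\|f\|_p^p\sup_{0<r<\eta}r^n\lambda(r)^{p-1}.
\]
When $\eta\to0$, the second estimate shows that $\mathcal L^n(U)\to0$, and the first then gives $\cpct_{\alpha,p}(E)=0$.
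\end{proof}

\begin{proof}[Proof of Theorem \ref{T:log}]
This time let $s:=\inf_\Gamma\kappa$, fix $t$ with $p-1<t<s$, and for $x\in\Gamma$ put $\mu_r:=\lambda(r)^{\kappa(x)}\mu|_{B(x,r)}$. For small $r\leq1/9$, conditions \eqref{E:upperlog} and \eqref{E:Llog} give
\[
\mu(B(y,\varrho))\leq C\lambda(\varrho)^{-\underline\kappa(x,r)}\leq C\lambda(r)^{-\kappa(x)}\big(\lambda(r)/\lambda(\varrho)\big)^s,\qquad y\in B(x,r)\cap\Gamma,\quad0<\varrho\leq r.
\]
In particular $\mu_r(\R^n)\leq C$. If $\tau\geq2\lambda(r)$, then $2e^{-\tau}\leq e^{-\tau/2}\leq r$, and a ball $B(z,e^{-\tau})$ of positive $\mu_r$-measure lies in $B(y,e^{-\tau/2})$ for some $y\in B(x,r)\cap\Gamma$. Consequently
\begin{equation}\label{E:growthlog}
\mu_r(B(z,e^{-\tau}))\leq C\min\{1,\lambda(r)/\tau\}^s,\qquad z\in\R^n,\quad\tau>0,
\end{equation}
and so, for $z\in B(x,2r)$,
\[
\int\lambda(|y-z|)^t\,d\mu_r(y)=t\int_0^\infty\mu_r(B(z,e^{-\tau}))\,\tau^{t-1}\,d\tau\leq C\lambda(r)^t.
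\]
We apply H\"older's inequality as in Lemma \ref{L:inner}, now with exponents $p$, $p'$ and the factorization $\varrho^{\alpha-n}=\lambda(\varrho)^{t/p}\cdot\varrho^{-n/p'}\lambda(\varrho)^{-t/p}$. Since $t>p-1$ and $\lambda(3r)\geq\lambda(r)/2$, the result is
\begin{equation}\label{E:innerlog}
\int G*|f_r|\,d\mu_r\leq C\lambda(r)^{t/p}\|f_r\|_p\Big(\int_0^{3r}\lambda(\varrho)^{-t/(p-1)}\,\frac{d\varrho}\varrho\Big)^{1/p'}\leq C\lambda(r)^{1/p'}\|f_r\|_p
\end{equation}
for every $f\in L^p(\R^n)$.

With \eqref{E:innerlog} in place of Lemma \ref{L:inner}, the proof of Theorem \ref{T:main}~(i) shows that sets of zero capacity are $\mu$-null. This gives one implication in \eqref{E:equiv}. For the other, suppose that $\widetilde u=G*f$ vanishes $\mu$-a.e. At q.e.\ $x\in\Gamma$ we have $G*|f|(x)<\infty$ by (C), and the right-hand side of \eqref{E:innerlog} tends to zero by Lemma \ref{L:cover}, since $\lambda(r)\leq2\lambda(2r)$. At these points \eqref{E:split} holds, that is, $|\widetilde u(x)|\,\mu_r(\R^n)\to0$. By hypothesis $\limsup_{r\to0}\mu_r(\R^n)>0$ for q.e.\ $x\in\Gamma$, so $\widetilde u=0$ q.e.\ on $\Gamma$.
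\end{proof}

\end{document}
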